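\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\zv}{\boldsymbol{0}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{Majority Broadcast on Grids of Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bit is placed at the origin of $\Z_{\ge 0}^d$, and every other vertex computes a noisy function of its parents. Makur, Mossel, and Polyanskiy (2022) conjectured that at low noise the bit can survive forever once $d \ge 3$. Jiradilok and Mossel (2024) found that the Gaussian averaging analogue forgets in every dimension. We prove that the bit can survive in every dimension $d \ge 3$, and that a single vertex recovers it with error $O(\delta)$ at noise level $\delta$, even if the noise is biased or adversarial. We treat three models.
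\begin{itemize}
\item The majority model. Every vertex takes the majority of its parents. With an explicit rule for breaking ties on the boundary, the bit survives for all $d \ge 3$. For $d=3$ every interior vertex applies Toom's rule.
\item The homogeneous model. The gate is constant on each face of the orthant. Monotone Boolean gates of this kind can protect the bit against all weak noise if and only if $d \ge 4$.
\item The uniform model. The gate depends only on the number of parents. Over a larger finite alphabet, the bit survives already for $d=3$.
\end{itemize}
It follows that thresholding the Gaussian recurrence restores its memory in all dimensions $d \ge 3$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
This paper shows that noisy local computation on the three-dimensional grid can remember a bit which is initially held by just one vertex.

The problem is due to Makur, Mossel, and Polyanskiy~\cite{MMP22}. The origin of $\Z_{\ge0}^d$ holds a bit. Every other vertex $v$ receives the values of its parents $v-e_i$ through binary symmetric channels and applies a Boolean gate. The task is to guess the bit from a distant layer. They conjectured that this is impossible for $d=2$ with any common gate, and possible at low noise for $d\ge 3$. For $d=2$ they proved impossibility for AND and XOR, and Bresler, Guo, and Polyanskiy~\cite{BGP22} proved it for all gates at low noise. The latter paper records the case $d \ge 3$ as open.

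The evidence for $d\ge3$ has pointed both ways. In the interior of $\Z_{\ge0}^3$, majority is Toom's rule, which keeps a bit on the infinite plane~\cite{Too80}. But the axes and the two-dimensional faces of the orthant receive nothing from the interior, so they cannot be corrected by it, and their errors feed into it at all times. Jiradilok and Mossel~\cite{JM24} showed that this is fatal when vertices average their parents with Gaussian noise. The half-space remembers in high dimensions, while the orthant forgets in every dimension.

We show that nonlinear gates can make use of a forgetful boundary.
\begin{itemize}
\item {\em The majority model}. A layer of $\Z_{\ge0}^3$ is a triangle, and ties occur only on its sides. Cut each side at its midpoint, and break ties alternately towards $0$ and towards $1$ on the six arcs. The picture to keep in mind is that each arc soon takes its preferred value, whatever the bit was. The interior then either joins the three arcs of ones or joins the three arcs of zeros. Both patterns are stable, and the origin decides between them. Theorem~\ref{thm:majority} proves that the bit survives, in all dimensions $d\ge3$.

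\item {\em The homogeneous model}. The rule above uses two gates on each two-dimensional face. For $d=4$ one gate per face is enough, still with majority everywhere. For $d=3$ no monotone Boolean gates, one per face, withstand all weak noise (Theorem~\ref{thm:homogeneous}).

\item {\em The uniform model}. With a few more bits per vertex, the three-dimensional grid can build a suitable boundary pattern for itself. Then the gate needs to depend only on the number of parents (Theorem~\ref{thm:uniform}).
\end{itemize}

Thus broadcasting with Boolean gates over binary symmetric channels is possible in all the dimensions predicted in~\cite{MMP22}. We know of no earlier proof for $d=3$ or $d=4$, with any gates. We do not settle the narrowest reading of the conjecture, which asks for gates that are both Boolean and uniform; see Subsection~\ref{subsec:open-symmetric}.

\subsection{Other related models and results}
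Broadcasting was first studied on trees~\cite{EKPS00}, where the layers must grow exponentially. On random and expander-based directed acyclic graphs, layers of logarithmic size suffice~\cite{MMP20}. Reliable automata in one space dimension were built by Cirel'son~\cite{Cir78}, with rules that vary in space and time, and by G\'acs~\cite{Gac01}, with a large alphabet.

Several of our tools come from the study of Toom's theorem. Tracing an error backwards while holding one coordinate fixed is Toom's idea~\cite{Too80}; see also~\cite{SST22}. The decomposition of noise into sparse islands of increasing size is due to G\'acs (see~\cite{GR88,Gac01,DRS12}), and Lemma~\ref{l:sparse} is a version of it. Multiscale proofs of stability appear in~\cite{GR88,BG91}, and boundaries that bend around sparse obstacles appear in subcritical bootstrap percolation~\cite{BBPS16}. The new ingredients here are the boundary patterns and the means of steering an error through them to the origin.

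\section{Formal Definitions and Main Results}\label{s:defns}
\subsection{Preliminaries}
\subsubsection{Grid Terminology}
Let $P=\Z_{\ge0}^d$. (Our $d$ is the $d+1$ of~\cite{JM24}.) We write $|x|$ for the $\ell^1$ norm, in which all distances are measured. The $t^{\text{th}}$ \defn{layer} is $L_t=\{v\in P:|v|=t\}$. The \defn{support} of $v$ is $\supp(v)=\{i:v_i>0\}$, and its set of \defn{parents} is $\fp(v)=\{v-e_i:i\in\supp(v)\}$. A \defn{$k$-face} is the set of vertices with a given support of size $k$. The $1$-faces are the \defn{axes}, and the $d$-face is the \defn{interior}.

\subsubsection{Model and Definition of Reconstruction}
Let $\Sigma\supseteq\{0,1\}$ be a finite alphabet. A \defn{network} assigns a gate $f_v:\Sigma^{|\fp(v)|}\to\Sigma$ to every $v\ne\zv$. The inputs of $f_v$ are the values at the parents $v-e_i$, in increasing order of $i$. The network is \defn{Boolean} if $\Sigma=\{0,1\}$. It is
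\begin{itemize}
\item a \defn{majority network} if it is Boolean and each gate returns the strict majority of its inputs whenever there is one;
\item \defn{homogeneous} if $f_v$ depends only on $\supp(v)$;
\item \defn{uniform} if $f_v$ depends only on $|\fp(v)|$.
\end{itemize}
Note that AND and OR of two inputs are majority gates, with ties going to $0$ and to $1$ respectively. We use the noise model of Toom~\cite{Too80}.

\begin{definition}
A \defn{fault} of $X\in\Sigma^P$ is a vertex $v\neq\zv$ such that $X_v\ne f_v\big((X_u)_{u\in\fp(v)}\big)$. Let $s\in\{0,1\}$. A \defn{$\delta$-noisy run from $s$} is a random $X\in\Sigma^P$ with $X_{\zv}=s$ whose set $F$ of faults satisfies
\[
\bbP(A\subseteq F)\le\delta^{|A|}\qquad\text{for every finite }A\subseteq P.
\]
\end{definition}

In the model of~\cite{MMP22}, each edge flips its bit independently with probability $\delta$. A fault at $v$ requires a flip on an edge into $v$, so that model is a $d\delta$-noisy run.

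\begin{definition}
A network \defn{broadcasts robustly to} $U\subseteq P$ if there are a map $\pi:\Sigma\to\{0,1\}$ and a constant $C$ such that
\[
\bbP\big(\pi(X_v)\ne s\big)\le C\delta
\]
for all $v\in U$, $\delta>0$, $s\in\{0,1\}$, and all $\delta$-noisy runs $X$ from $s$.
\end{definition}

In our positive results $U$ meets every large layer, and $\pi$ is the identity if the network is Boolean. They therefore give single-vertex reconstruction, the strongest notion considered in~\cite{JM24}.

\subsection{Main Results}
\subsubsection{The Majority Model}
Let $d\ge3$. Orient each pair $\{i,j\}\subseteq[d]$ as $i\to j$ or $j\to i$ so that every index has both an incoming and an outgoing arrow. For $d=3$ take $1\to2\to3\to1$. If $\supp(v)=\{i,j\}$ and $i\to j$, set
\begin{equation}\label{eq:ties}
f_v=\begin{cases}\text{AND}&\text{if }v_i\ge v_j,\\ \text{OR}&\text{if }v_i<v_j.\end{cases}
\end{equation}

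\begin{theorem}\label{thm:majority}
Let $d\ge3$ and $\gamma>0$. Every majority network satisfying \eqref{eq:ties} broadcasts robustly to $U_\gamma:=\{v\in P:\min_i v_i\ge\gamma|v|\}$.
\end{theorem}

For small $\gamma$ the cone $U_\gamma$ contains three quarters of every large layer. By Markov's inequality, the majority vote of such a layer also recovers the bit with error $O(\delta)$.

Jiradilok and Mossel asked what happens under recurrences other than their linear one. Let $X_{\zv}$ and the variables $W_{u,v}$ be independent standard Gaussians, and define
\begin{equation}\label{eq:gauss}
X_v:=\sgn\Big(b_v+\sum_{u\in\fp(v)}(X_u+\varepsilon W_{u,v})\Big)\qquad(v\ne\zv).
\end{equation}
Here $b_v=1$ at the OR vertices of \eqref{eq:ties}, $b_v=-1$ at all other vertices with an even number of parents, and $b_v=0$ elsewhere.

\begin{corollary}\label{cor:gauss}
Let $d\ge3$ and $\gamma>0$. If $\varepsilon>0$ is small enough, then the process \eqref{eq:gauss} satisfies $\corr(X_v,X_{\zv})\ge1/2$ for all $v\in U_\gamma$.
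\end{corollary}

Theorem~\ref{thm:majority} and Corollary~\ref{cor:gauss} are proved in Section~\ref{s:majority}.

\subsubsection{The Homogeneous Model}
Consider the following homogeneous majority network on $\Z_{\ge0}^4$. The $2$-faces with supports $\{1,2\}$ and $\{3,4\}$ use AND, the other four $2$-faces use OR, and the interior uses
\begin{equation}\label{eq:four}
f(p_1,p_2,p_3,p_4)=(p_1\wedge p_2)\vee(p_3\wedge p_4).
\end{equation}
This is a majority gate, and there are no ties to break on the remaining faces.

\begin{theorem}\label{thm:homogeneous}
\leavevmode
\begin{itemize}
\item[(a)] This network broadcasts robustly to the set of $v\in\Z_{\ge0}^4$ such that $v_1-v_2\in\{0,1\}$, $v_3-v_4\in\{0,1\}$, and $v_1,v_3\ge|v|/10$.
\item[(b)] Let $d\le3$ and $\delta\in(0,1)$. Every homogeneous Boolean network with monotone gates has $\delta$-noisy runs $X^0$ from $0$ and $X^1$ from $1$ such that the total variation distance between the laws of $X^0|_{L_t}$ and $X^1|_{L_t}$ tends to $0$.
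\end{itemize}
\end{theorem}

The proof is in Section~\ref{s:homogeneous}. A lower-dimensional coordinate orthant receives no input from the rest of $P$, so a construction in one dimension works in all higher ones. This identifies the critical dimension.

\begin{corollary}
There is a homogeneous Boolean network with monotone gates on $\Z_{\ge0}^d$ that broadcasts robustly to an infinite set if and only if $d\ge4$.
\end{corollary}

\subsubsection{The Uniform Model}
The obstruction in dimension three disappears over a larger alphabet.

\begin{theorem}\label{thm:uniform}
For every $d\ge3$ there is a uniform network on $\Z_{\ge0}^d$, over an alphabet of $2^{11}+2$ symbols, that broadcasts robustly to a set meeting every large layer.
\end{theorem}

The proof is in Section~\ref{s:uniform}.

\subsubsection{Summary}
The results are collected in Table~\ref{table:summary}.

\begin{table}[ht]
\centering
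\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
gates & $d=3$ & $d\ge4$\\
\hline
majority, with ties as in \eqref{eq:ties} & yes (Thm.~\ref{thm:majority}) & yes (Thm.~\ref{thm:majority})\\
\hline
homogeneous, monotone Boolean & no (Thm.~\ref{thm:homogeneous}) & yes (Thm.~\ref{thm:homogeneous})\\
\hline
uniform, finite alphabet & yes (Thm.~\ref{thm:uniform}) & yes (Thm.~\ref{thm:uniform})\\
\hline
\end{tabular}
\medskip
\caption{Existence of networks that broadcast robustly.}\label{table:summary}
\end{table}

\section{Reduction to Sparse Faults}\label{s:sparse}
This section reduces the positive results to deterministic statements. For an integer $Q\ge4$, define scales
\[
r_0:=1,\qquad r_{k+1}:=2^kQ\,r_k.
\]

\begin{definition}
A sequence $\Gamma_0,\Gamma_1,\ldots$ of subsets of $P$ is \defn{$Q$-sparse} if $|c|>r_{k+1}$ for all $c\in\Gamma_k$, and $|c-c'|>r_{k+1}$ for all distinct $c,c'\in\Gamma_k$. Given such a sequence, let
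\[
N(\lambda):=\{u\in P:|u-c|\le\lambda r_k\text{ for some }k\text{ and some }c\in\Gamma_k\}.
\]
\end{definition}

If $Q\ge2\lambda$, then every $u \in N(\lambda)$ has $|u|>Q/2$. We use this without further comment.

\begin{lemma}\label{l:sparse}
There is a constant $C=C(d,Q)$ with the following property. Let $F$ be the set of faults of a $\delta$-noisy run, and let $E\subseteq P$ be a set of at most four points, one of which is $\zv$. With probability at least $1-C\delta$, there is a $Q$-sparse sequence such that $F\subseteq N(3)$ and every point of $\Gamma_k$ is at distance more than $r_{k+1}$ from $E$, for all $k$.
\end{lemma}
\begin{proof}
Put $F_0:=F$ and
\[
F_{k+1}:=\{u\in F_k:3r_k<|u-u'|\le r_{k+1}\text{ for some }u'\in F_k\}.
\]
We claim that $u\in F_k$ is witnessed by $2^k$ distinct faults within distance $r_1+\cdots+r_k\le\frac43r_k$ of $u$. This is clear for $k=0$. For $u\in F_{k+1}$, take the union of the witnesses for $u\in F_k$ and $u'\in F_k$, which are disjoint because $|u-u'|>3r_k$.

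Let $n_k$ be the largest number of possible witnesses for a given vertex. Then $n_0=1$ and $n_{k+1}\le(3r_{k+1})^dn_k^2$. Hence $n_k\le K^{2^k}$, where $\log K:=d\sum_{j\ge1}2^{-j}\log(3r_j)<\infty$. We may assume $K\delta\le1/2$, by taking $C\ge2K$. Then
\[
\bbP(u\in F_k)\le(K\delta)^{2^k}\le2K\delta\cdot2^{-2^k}.
\]
So $\bigcap_kF_k$ is almost surely empty. Moreover, the probability that some $F_k$ has a point within distance $r_{k+1}$ of $E$ is at most $8K\delta\sum_k(3r_{k+1})^d2^{-2^k}\le C\delta$.

Let $\Gamma_k$ be a maximal subset of $F_k\setminus F_{k+1}$ whose pairwise distances exceed $3r_k$. These distances exceed $r_{k+1}$ by the definition of $F_{k+1}$, and $F\subseteq N(3)$ by maximality.
\end{proof}

Next we state the main deterministic tool. Fix linearly independent \defn{steps} $a_1,\ldots,a_d\in P$, and call the points $u-a_i$ the \defn{predecessors} of $u$. Unless we say otherwise, $a_i=e_i$. A \defn{barrier} is a maximum of finitely many linear forms on $\mathbb{R}^d$, each of which is positive on at most one step. By considering a form that attains the maximum at $x$, we see that a barrier $\psi$ satisfies
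\begin{equation}\label{eq:barrier}
\max\{\psi(x-a_i),\psi(x-a_j)\}\ge\psi(x)\qquad\text{for all }x\text{ and all }i\ne j.
\end{equation}

In applications of the following lemma, $Z$ is a set of errors. The regions where the barriers are small contain the parts of the boundary that produce errors.

\begin{lemma}\label{l:barrier}
Fix steps, barriers $\psi_1,\ldots,\psi_m$, and numbers $\eta>0$ and $\lambda\ge1$. Write $\Psi:=\min_j\psi_j$. There are $\Lambda\ge\lambda$ and $Q_0\ge4\Lambda$ such that the following holds for every $Q\ge Q_0$ and every $Q$-sparse sequence. Let $Z\subseteq P$, and suppose that for every $u\in Z$:
\begin{itemize}
\item[(i)] if $|u|\ge Q/2$, $u\notin N(\lambda)$, and $\Psi(u)\ge\eta|u|$, then at least two predecessors of $u$ lie in $Z$;
\item[(ii)] at most one index $j$ satisfies $\psi_j(u)<3\eta|u|$;
\item[(iii)] if $0<|u|<Q/2$, then $\Psi(u)<\eta|u|$.
\end{itemize}
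Then $Z$ contains no $v\ne\zv$ such that $v\notin N(\Lambda)$ and $\Psi(v)\ge3\eta|v|$.
\end{lemma}

The proof is deferred to Subsection~\ref{subsec:barrier}. Note that $\Lambda$ does not depend on $Q$.

\section{The Majority Model}\label{s:majority}
We start from a simple observation about majority networks. If a non-faulty vertex has at least three parents, then at least two of them share its value. The same is true of a non-faulty OR vertex with value $0$, and of a non-faulty AND vertex with value $1$.

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
Consider first a run from $1$, and let $Z:=\{u:X_u=0\}$. For $i\in[d]$ define
\[
\psi_i(u):=\max\Big\{\max_{j:\,i\to j}(u_j-u_i),\ \max_{j:\,j\to i}u_j\Big\}.
\]
Each form has one positive coefficient, so $\psi_i$ is a barrier. Let $\eta:=\min\{\gamma/3,1/(6d)\}$ and $\lambda:=3$. Take $\Lambda$ and $Q\ge Q_0$ from Lemma~\ref{l:barrier}. Fix $v\in U_\gamma\setminus\{\zv\}$, and assume the event of Lemma~\ref{l:sparse} with $E=\{\zv,v\}$. We check the three hypotheses of Lemma~\ref{l:barrier}.

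\smallskip
\noindent\textbf{(i)} If $\supp(u)=\{i\}$, then $\psi_i(u)\le0$. If $u$ is an AND vertex with support $\{i,j\}$ and $i\to j$, then $u_i\ge u_j$, and again $\psi_i(u)\le0$. So a vertex with $\Psi(u)>0$ is an OR vertex or has at least three parents. If it lies in $Z\setminus N(3)$, then it is not faulty, and two of its parents lie in $Z$.

\smallskip
\noindent\textbf{(ii)} Suppose that $\psi_i(u)$ and $\psi_j(u)$ are both less than $3\eta|u|$, where $i\to j$. Then $u_i\le\psi_j(u)<3\eta|u|$, and $u_l\le u_i+\psi_i(u)<6\eta|u|$ for every $l\ne i$. Summing gives $|u|<6d\eta|u|\le|u|$, which is absurd.

\smallskip
\noindent\textbf{(iii)} There are no faults in the region $|u|<Q/2$, so $X_u=1$ throughout it.

\smallskip
The choice of $E$ gives $v\notin N(\Lambda)$. Every index has an incoming arrow, so $\Psi(v)\ge\min_jv_j\ge3\eta|v|$. By Lemma~\ref{l:barrier}, $X_v=1$ on our event, whose probability is at least $1-C\delta$.

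For a run from $0$, exchange $0$ with $1$ and AND with OR, and reverse all arrows in the definition of $\psi_i$. In (i) we now use that an OR vertex with support $\{i,j\}$ and $j\to i$ has $u_i\ge u_j$. In the last paragraph we use that every index has an outgoing arrow. The rest is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Let $\varepsilon\le1$, and condition on a value of $X_{\zv}$ with $|X_{\zv}|\ge\sqrt\varepsilon$. Replace $X_{\zv}$ by its sign and identify $-1,1$ with $0,1$. Without noise, \eqref{eq:gauss} is a majority network satisfying \eqref{eq:ties}. For $|v|\ge2$ the number $b_v+\sum_uX_u$ is an odd integer. So a fault at any $v\neq\zv$ requires $|\sum_uW_{u,v}|\ge\varepsilon^{-1/2}$. These events are independent, and each has probability at most $d\varepsilon$ by Chebyshev's inequality.

Removing the conditioning, Theorem~\ref{thm:majority} gives $\bbP(X_v\ne\sgn X_{\zv})\le\sqrt\varepsilon+Cd\varepsilon$ for $v\in U_\gamma\setminus\{\zv\}$. By Cauchy--Schwarz,
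\[
\bbE[X_vX_{\zv}]\ge\sqrt{2/\pi}-2\big(\sqrt\varepsilon+Cd\varepsilon\big)^{1/2}.
\]
This is at least $1/2$ for small $\varepsilon$, and the variance of $X_v$ is at most $1$.
\end{proof}

\section{The Homogeneous Model}\label{s:homogeneous}
Parts (a) and (b) of Theorem~\ref{thm:homogeneous} are proved in Subsections~\ref{subsec:four} and~\ref{subsec:three}.

\subsection{Dimension Four}\label{subsec:four}
Fix $v\ne\zv$ as in the theorem. The two values of the bit survive for different reasons.

\medskip
\underline{Case 1: a run from $1$.} Apply Lemma~\ref{l:barrier} to $Z=\{u:X_u=0\}$ with
\[
\psi_1(u)=\max\{u_1,u_2\},\qquad\psi_2(u)=\max\{u_3,u_4\},\qquad\eta=\tfrac1{30},\qquad\lambda=3,
\]
on the event of Lemma~\ref{l:sparse} with $E=\{\zv,v\}$. If both barriers are positive at $u$, then $u$ is an OR vertex or has at least three parents. This gives (i). The four coordinates of $u$ cannot all be less than $|u|/10$, which gives (ii). Condition (iii) holds as in Section~\ref{s:majority}. Since $\Psi(v)\ge|v|/10$, we get $X_v=1$.

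\medskip
\underline{Case 2: a run from $0$.} The four OR faces form a cycle, joined along the axes, and an error has to be traced through the middle of this cycle. We do this with a game.

Write vertices as $(x,y)$ with $x,y\in\Z_{\ge0}^2$, and write $u=(u^A,u^B)$ for the two halves of a vertex $u$. Let
\[
\calK:=\Z_{\ge1}^2\cup\{(1,0),(0,0)\}.
\]
A token starts at $v\in\calK\times\calK$. When it is at $(x,y)\neq\zv$, the \defn{walker} names a parent $x'\in\calK$ of $x$ (if $x\ne\zv$) and a parent $y'\in\calK$ of $y$ (if $y\ne\zv$). The \defn{opponent} then moves the token to one of the offered vertices $(x',y)$ and $(x,y')$.

\begin{lemma}\label{l:game}
Let $Q=10^6$ and $E=\{\zv,(v^A,\zv),(\zv,v^B),v\}$. Consider a $Q$-sparse sequence in which every point of $\Gamma_k$ is at distance more than $r_{k+1}$ from $E$, for all $k$. The walker has a strategy under which the token never visits $N(3)$.
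\end{lemma}

We prove this in Subsection~\ref{subsec:game}. Assume the event of Lemma~\ref{l:sparse} for these $Q$ and $E$, and let the walker use this strategy. Suppose the token is at a vertex $(x,y)$ with value $1$ and norm at least $3$. This vertex is not faulty, and one of $x,y$ lies in $\Z_{\ge1}^2$, say $x$. There are three possibilities.
\begin{itemize}
\item If $y\in\Z_{\ge1}^2$, then by \eqref{eq:four} both parents obtained by lowering $x$ have value $1$, or both parents obtained by lowering $y$ do.
\item If $y=(1,0)$, then two of the three parents are offered, and at most one parent has value $0$.
\item If $y=(0,0)$, then the gate is AND, and both parents have value $1$.
\end{itemize}
In each case some offered vertex has value $1$. So if $X_v=1$, the opponent can bring the token to a vertex with value $1$ and norm at most $2$. This is impossible, since $X_{\zv}=0$ and there are no faults of norm at most $2$. Hence $X_v=0$, and part (a) is proved. \qed

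\subsection{Dimension Three}\label{subsec:three}
It suffices to treat $d=3$, since a network of lower dimension can be extended to $\Z_{\ge0}^3$ and the runs restricted back. Let $\Omega\subseteq P$ contain each vertex independently with probability $\delta$. Almost surely $\Omega$ meets every ray parallel to an axis. We construct $X^0$ and $X^1$ by overwriting finitely many vertices of $\Omega$, so that they agree outside a finite set. They are then $\delta$-noisy runs, and this coupling proves part (b). On a ray we always use the first suitable point of $\Omega$, which makes the construction measurable.

Say that a set of vertices \defn{settles to} $\beta$ if all but finitely many of them have value $\beta$.

\begin{lemma}\label{l:plane}
Identify a quadrant of $P$, parallel to two axes, with $\Z_{\ge1}^2$. Suppose that all but finitely many of its vertices $(x,y)$ apply the same monotone function $g$ to the values at $(x-1,y)$ and $(x,y-1)$. Suppose that the bordering rays $\{x=0\}$ and $\{y=0\}$ settle to $\beta$ and $\beta'$. Then finitely many overwrites in $\Omega$ make the quadrant settle to a value that depends only on $g,\beta,\beta'$.
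\end{lemma}
\begin{proof}
Let the exceptional vertices lie in $[1,R]^2$. The function $g$ is a constant, a projection, AND, or OR. If it is constant, there is nothing to do. If it copies $(x-1,y)$, then all but finitely many rows equal $\beta$ throughout. In each remaining row, write $\beta$ at a point with $x>R$. The other projection is symmetric. If $g$ is AND, write $0$ at points $(x_0,1)$ and $(1,y_0)$ with $x_0,y_0>R$. Then every vertex with $x\ge x_0$ or $y\ge y_0$ has value $0$. The case of OR is dual.
\end{proof}

The gate on an axis is a constant or the identity. In the second case, write $0$ at one point of the axis. Then apply Lemma~\ref{l:plane} to the three $2$-faces. We obtain $R$ and $\beta_1,\beta_2,\beta_3$ such that, in both runs, the $2$-face with $u_i=0$ has value $\beta_i$ outside $[0,R]^3$.

Let $f$ be the interior gate. By exchanging $0$ and $1$ if necessary, assume $f(\beta_1,\beta_2,\beta_3)=1$. By monotonicity there is a minimal set $I\subseteq\{i:\beta_i=1\}$ such that $f=1$ whenever all inputs indexed by $I$ equal $1$.

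\medskip
\underline{Case 1.} Suppose $I=\{1,2,3\}$. By minimality $f$ is the AND of its three inputs. Write $0$ at one point on each of the three rays that start at $(1,1,1)$. The interior then settles to $0$ in both runs.

\medskip
\underline{Case 2.} Suppose some $j$ is not in $I$. Consider an interior vertex $u$ with $u_j>R$. For $i\in I$, the parent $u-e_i$ is either another such vertex or a boundary vertex with value $\beta_i=1$. By induction all such $u$ have value $1$ in both runs. The rest of the interior consists of the quadrants $u_j=1,\ldots,R$. Apply Lemma~\ref{l:plane} to them in this order. Here $g$ is $f$ with its $j^{\text{th}}$ input fixed at the value to which the previous quadrant settles. Each quadrant settles to the same value in both runs, and part (b) is proved. \qed

\section{The Uniform Model}\label{s:uniform}
It suffices to prove Theorem~\ref{thm:uniform} for $d=3$. Three homogeneous $2$-faces give only three boundary arcs, whereas the picture in the introduction needs at least four alternating ones. We create a fourth with two control bits, which detect that a vertex is in a cone around the first axis. We first analyze a recurrence of bounded range and then implement it by a uniform network.

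\subsection{The Recurrence}
Let $i\in\{2,3\}$, and let $j$ be the other element of $\{2,3\}$. Set $Y^i_u=0$ for $u\notin P$. For $u\in P$ the control bits obey
\begin{equation}\label{eq:Y}
Y^i_u=\begin{cases}1&\text{if }u_i=0,\\
\maj\big(Y^i_{u-e_i},\,Y^i_{u-e_i-2e_1},\,Y^i_{u-e_i-2e_j}\big)&\text{if }u_i>0.\end{cases}
\end{equation}
Let $(g_u)$ be the majority network with OR on the $2$-face with support $\{2,3\}$ and AND on the other two $2$-faces. The data bits obey
\begin{equation}\label{eq:D}
D_{\zv}=s,\qquad D_u=g_u\big((D_w)_{w\in\fp(u)}\big)\vee\big(Y^2_u\wedge Y^3_u\big)\quad(u\ne\zv).
\end{equation}
In Lemma~\ref{l:control} and Proposition~\ref{prop:data}, we assume that \eqref{eq:Y} and \eqref{eq:D} hold at every $u\notin N(9)$, for some $Q$-sparse sequence with $Q$ sufficiently large. Put $\eta:=1/100$ and $\ell_i(u):=u_1+u_j-2u_i$, so that $\ell_i(u)=|u|-3u_i$ on $P$.

\begin{lemma}\label{l:control}
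There is a constant $\Lambda_1\ge9$, independent of $Q$, such that the following hold for all $u\in P\setminus\{\zv\}$.
\begin{itemize}
\item[(a)] If $|u|<Q/2$, then $Y^i_u=0$ when $\ell_i(u)<0$, and $Y^i_u=1$ when $\ell_i(u)>0$.
\item[(b)] If $u\notin N(\Lambda_1)$ and $\ell_i(u)\le-\eta|u|$, then $Y^i_u=0$.
\item[(c)] If $u\notin N(\Lambda_1)$ and $\min\{\ell_i(u),u_1,u_j\}\ge\eta|u|$, then $Y^i_u=1$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the steps $e_i$, $e_i+2e_1$, $e_i+2e_j$, on which $\ell_i$ takes the values $-2,0,0$.

\smallskip
\noindent\textbf{(a)} The recurrence holds throughout this region. We induct on $u_i$, the case $u_i=0$ being clear. Let $u_i>0$. If $\ell_i(u)<0$, then each of the last two predecessors is outside $P$ or has $\ell_i<0$, so both have value $0$. If $\ell_i(u)>0$, then $u_1+u_j\ge3$, so one of the last two predecessors is in $P$. Both it and $u-e_i$ have $\ell_i>0$, and hence value $1$.

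\smallskip
\noindent\textbf{(b)} Apply Lemma~\ref{l:barrier} with parameters $\eta/3$ and $\lambda=9$ to $Z=\{u:Y^i_u=1\}$ and the single barrier $-\ell_i$. If $\ell_i(u)<0$, then $u_i>0$, so (i) follows from \eqref{eq:Y}. Condition (ii) is trivial, and (iii) follows from (a).

\smallskip
\noindent\textbf{(c)} Apply Lemma~\ref{l:barrier} with the same parameters to
\[
Z=\{u\in P:Y^i_u=0,\ \ell_i(u)\ge\eta|u|\}
\]
and the two barriers $u\mapsto u_1$ and $u\mapsto u_j$. A vertex $u$ as in (i) has $u_i>0$, since its value is $0$. It also has $u_1,u_j\ge\eta Q/6\ge2$. So all its predecessors are in $P$, and two of them have value $0$. These two lie in $Z$, because passing to a predecessor lowers the norm and does not lower $\ell_i$. For (ii), note that $u_1,u_j<\eta|u|$ would force $\ell_i(u)<0$. Condition (iii) follows from (a).

\smallskip
Let $\Lambda_1$ be the largest $\Lambda$ arising in these applications.
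\end{proof}

\begin{proposition}\label{prop:data}
There is a constant $\Lambda_2$, independent of $Q$, such that $D_v=s$ for every $v\in P\setminus N(\Lambda_2)$ with $v_1,v_3\ge|v|/10$ and $v_2\ge|v|/2$.
\end{proposition}
\begin{proof}
We may assume $v\ne\zv$. Use Lemma~\ref{l:barrier} with the steps $e_1,e_2,e_3$ and the parameters $\eta$ and $\lambda=\Lambda_1$. In both cases below $\Psi(v)\ge|v|/10$, so only (i)--(iii) need checking.

\medskip
\underline{Case 1: $s=0$.} Take $Z=\{u:D_u=1\}$, $\psi_1(u)=u_1$, and $\psi_2=\max\{-\ell_2,-\ell_3\}$. On $P$ we have
\[
\psi_2(u)=3\max\{u_2,u_3\}-|u|\ge\tfrac12|u|-\tfrac32u_1,
\]
which gives (ii). If both barriers are positive at $u$, then $g_u$ is AND or the majority of three inputs. For $u$ as in (i), Lemma~\ref{l:control}(b) gives $Y^2_u\wedge Y^3_u=0$, so two parents of $u$ lie in $Z$.

For (iii), we show by induction on $|u|<Q/2$ that $D_u=0$ whenever $u_1=0$ or $\psi_2(u)>0$. Any such $u\ne\zv$ has $\psi_2(u)>0$, so $Y^2_u\wedge Y^3_u=0$ by Lemma~\ref{l:control}(a). If $u_1=0$, all parents have value $0$. If $u_1>0$ and $D_u=1$, then two parents have value $1$. By \eqref{eq:barrier} one of them has $\psi_2>0$, contrary to the inductive hypothesis.

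\medskip
\underline{Case 2: $s=1$.} Take $Z=\{u:D_u=0,\ u_1\le\frac45|u|\}$, $\psi_1(u)=u_2$, and $\psi_2(u)=u_3$. The bound on $u_1$ gives (ii), and (iii) holds because $D_u=1$ for $|u|<Q/2$. Let $u$ be as in (i). Then $g_u$ is OR or the majority of three inputs, so two parents have value $0$. If $u_1\ge\frac34|u|$, then $\ell_2(u),\ell_3(u)\ge\frac14|u|$, and Lemma~\ref{l:control}(c) gives $Y^2_u=Y^3_u=1$. This contradicts $D_u=0$. So $u_1<\frac34|u|\le\frac45(|u|-1)$, and those two parents lie in $Z$.
\end{proof}

\subsection{The Network}
Let $\Sigma$ consist of the two \defn{letters} $0,1$ and the \defn{words} in $\{0,1\}^{11}$. Let $\pi$ fix each letter and send each word to its first bit. A vertex with one or two parents outputs the letter obtained by applying $\pi$ to its first input.

An interior vertex has the form $u+(1,1,1)$ with $u\in P$. It outputs a word listing $D_u$ and, for $i=2,3$, the five bits
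\[
Y^i_u,\quad Y^i_{u-e_1},\quad Y^i_{u-2e_1},\quad Y^i_{u-e_j},\quad Y^i_{u-2e_j}.
\]
One gate does this at all interior vertices. It takes $u_l$ to be zero exactly when its $l^{\text{th}}$ input is a letter. For $l\in\{1,j\}$ it copies $Y^i_{u-e_l}$ and $Y^i_{u-2e_l}$ from the $l^{\text{th}}$ input, using zeros if that input is a letter. It computes $Y^i_u$ from the $i^{\text{th}}$ input by \eqref{eq:Y}, and then computes $D_u$ by \eqref{eq:D}. If all three inputs are letters, it takes the first as its data bit.

In a noisy run, define $D_u,Y^2_u,Y^3_u$ to be the corresponding bits stored at $u+(1,1,1)$, or zeros if a letter is stored there. If there is no fault within distance $3$ of $u+(1,1,1)$, then \eqref{eq:Y} and \eqref{eq:D} hold at $u$. So when $F\subseteq N(3)$, they hold outside $N(9)$.

Fix a sufficiently large $Q\ge\Lambda_2$. For $v\in P$ with $v_1,v_3\ge|v|/10$ and $v_2\ge|v|/2$, Lemma~\ref{l:sparse} with $E=\{\zv,v\}$ and Proposition~\ref{prop:data} give
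\[
\bbP\big(\pi(X_{v+(1,1,1)})\ne s\big)\le C\delta.
\]
Every large layer contains such a vertex $v+(1,1,1)$. This proves Theorem~\ref{thm:uniform}. \qed

\section{Some technical results on avoiding faults}\label{s:technical}
It remains to prove Lemmas~\ref{l:barrier} and~\ref{l:game}.

\subsection{Paths Between Barriers}\label{subsec:barrier}
We follow a backward path in $Z$. Near a point of some $\Gamma_k$, the path keeps its distance from that point, and smaller scales have priority. Elsewhere it protects the lowest barrier. Sparsity ensures that neither task is interrupted often.

\begin{proof}[Proof of Lemma~\ref{l:barrier}]
Let $\rho(x)$ be the largest coordinate of $x$ in the basis $a_1,\ldots,a_d$. This is a barrier. Choose $M\ge1$ so that $|a_i|\le M$ for all $i$ and so that $\rho,\psi_1,\ldots,\psi_m$ are $M$-Lipschitz. One step changes any of these functions by at most $M^2$. Put
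\[
\Lambda:=(1+12dM^3)\lambda,\qquad Q_0:=40\Lambda M^3\max\{d,1/\eta\}.
\]

Suppose that $v\in Z\setminus N(\Lambda)$ is nonzero and $\Psi(v)\ge3\eta|v|$. Define a path $w_0=v,w_1,\ldots$ in $Z$ as follows. Stop at $w_n$ if $|w_n|<Q/2$ or if $w_n$ has fewer than two predecessors in $Z$. Otherwise use \eqref{eq:barrier} to choose a predecessor $w_{n+1}\in Z$ by these rules.
\begin{itemize}
\item If $w_n\in N(\Lambda)$, take the least $k$ such that some $c\in\Gamma_k$ has $|w_n-c|\le\Lambda r_k$. This $c$ is unique. Require $\rho(w_{n+1}-c)\ge\rho(w_n-c)$, and call the step a \defn{detour of level $k$}.
\item If $w_n\notin N(\Lambda)$, take $j$ minimizing $\psi_j(w_n)$, and require $\psi_j(w_{n+1})\ge\psi_j(w_n)$.
\end{itemize}

We first count detours in a stretch of at most $T$ consecutive steps. The norm strictly decreases along the path, so a ball of radius $\Lambda r_k$ contains at most $3\Lambda r_k$ of its vertices. Two such balls centered in $\Gamma_k$ are at least $r_{k+1}/2$ apart. The stretch therefore has at most $3\Lambda r_k(1+2MT/r_{k+1})$ detours of level $k$. Now sum over the levels with $r_k\le2T/Q$. For these levels $\sum r_k\le4T/Q$ and $\sum r_k/r_{k+1}\le2/Q$, so
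\begin{equation}\label{eq:detours}
\#\{\text{detours in the stretch whose level has }r_k\le2T/Q\}\le\frac{24\Lambda MT}{Q}.
\end{equation}

\medskip
\underline{Claim 1.} No $w_n$ lies in $N(\lambda)$.

Suppose $|w_n-c|\le\lambda r_k$ with $c\in\Gamma_k$. Let $p<n$ be the last earlier index with $|w_p-c|>\Lambda r_k$, which exists because $w_0\notin N(\Lambda)$. Then
\[
T:=n-p\ge(\Lambda-\lambda)r_k/M=12dM^2\lambda r_k.
\]
The vector $w_p-w_n$ is a sum of $T$ steps, so $\rho(w_p-w_n)\ge T/d$. Hence
\[
\rho(w_p-c)-\rho(w_n-c)\ge T/d-2M\lambda r_k.
\]
Between $w_p$ and $w_n$, every step after the first is a detour of level at most $k$. Those of level $k$ do not decrease $\rho(\,\cdot-c)$. Those of lower level are counted by \eqref{eq:detours}, because $r_l\le r_k/Q\le T/Q$ for $l<k$. Thus
\[
\frac Td\le2M\lambda r_k+M^2+\frac{24\Lambda M^3T}{Q}\le\frac{T}{4d}+\frac{3T}{5d},
\]
a contradiction.

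\medskip
\underline{Claim 2.} Every $w_n$ satisfies $\Psi(w_n)\ge\eta|w_n|$.

Suppose $\psi_j(w_n)<\eta|w_n|$. Let $p<n$ be the last earlier index with $\psi_j(w_p)\ge3\eta|w_p|$, and put $T:=|w_p|\ge Q/2$. From $w_p$ to $w_n$ there are at most $T$ steps, and $\psi_j$ drops by at least $2\eta T$. By (ii), $j$ is the unique minimizing index at each of $w_{p+1},\ldots,w_{n-1}$. So only the first step and the detours can decrease $\psi_j$. A detour of level $k$ starts at a vertex of norm more than $r_{k+1}/2\ge Qr_k/2$, so $r_k\le2T/Q$. By \eqref{eq:detours},
\[
2\eta T\le M^2+\frac{24\Lambda M^3T}{Q}\le\frac{26\Lambda M^3T}{Q}<\eta T,
\]
a contradiction.

\medskip
By the two claims and (i), the path can stop only at a vertex $w$ with $|w|<Q/2$. We have $w\ne\zv$, since $v\ne\zv$ and $Q/2>M$. Claim~2 now contradicts (iii).
\end{proof}

\subsection{Paths on Two Boards}\label{subsec:game}
Regard the two halves $x$ and $y$ of the token as positions on boards $A$ and $B$, with \defn{clocks} $|x|$ and $|y|$. The difficulty is that the opponent may stop one clock while the other runs for a long time. The walker plans a route on each board a little in advance, at every scale. An obstacle is handled by whichever board is the last to plan for it.

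\begin{proof}[Proof of Lemma~\ref{l:game}]
Let $T_k:=r_{k+1}/40$, an integer. For $k,m\ge0$, let the \defn{bump} $\varphi_{k,m}(\tau)$ equal $1$ on the \defn{plateau} $|\tau-mT_k|\le T_k/2$, equal $0$ for $|\tau-mT_k|\ge T_k$, and be linear in between. Its \defn{amplitude} $\kappa_{k,m}$ and \defn{planning time} $\sigma_{k,m}$ are
\[
(\kappa_{k,m},\sigma_{k,m}):=\begin{cases}\big(30r_k,\,(m+2)T_k\big)&\text{if $m$ is odd},\\ \big(300r_k,\,(m+4)T_k\big)&\text{if $m$ is even}.\end{cases}
\]
We describe the strategy on board $A$. Board $B$ is treated symmetrically, with its own coefficients.

\medskip
\noindent\textbf{The route.} The walker maintains a function
\[
H(\tau):=\frac\tau2+\sum_{k,m}\theta_{k,m}\varphi_{k,m}(\tau),\qquad\theta_{k,m}\in\{0,\kappa_{k,m},2\kappa_{k,m}\}.
\]
Initially all coefficients are zero. Call the bump $(k,m)$ \defn{active} on $A$ if $m\ge2$ and $\sigma_{k,m}\le|v^A|$. The coefficient of an active bump is set once, as soon as the clock of $A$ equals $\sigma_{k,m}$. Simultaneous settings are made in any order. All other coefficients stay zero. Setting a coefficient does not change $H$ at the current clock value.

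Bumps of the same level and parity are never nonzero at the same point. So the level-$k$ part of the sum is bounded by $660r_k$ and has Lipschitz constant at most $1320r_k/T_k=52800\cdot2^{-k}/Q$. Hence the slopes of $H$ always lie in $[1/4,3/4]$. Also $H(\tau)=\tau/2$ on $[0,2]$. For integers $\tau\ge0$ put
\[
\alpha(\tau):=\big(\lceil H(\tau)\rceil,\ \tau-\lceil H(\tau)\rceil\big).
\]
Then $\alpha(\tau-1)$ is a parent of $\alpha(\tau)$, and $\alpha(0),\alpha(1),\alpha(2)$ are $(0,0),(1,0),(1,1)$. In particular $\alpha(\tau)\in\calK$. At the start $\alpha(|v^A|)=v^A$. At clock $\tau$ the walker names $\alpha(\tau-1)$, so the position on $A$ is always $\alpha$ of the current clock.

\medskip
\noindent\textbf{Setting a coefficient.} Suppose $\theta_{k,m}$ is to be set while the token is at $(x,y)$. Consider those $c\in\Gamma_k$ that are within distance $10T_k$ of $(x,y)$ or of $(x,\zv)$ and for which $|c^A|$ lies on the plateau of $(k,m)$. There are at most two, because $20T_k<r_{k+1}$. Each violates
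\begin{equation}\label{eq:dodge}
\big|H(|c^A|)-c_1\big|\ge\kappa_{k,m}/2
\end{equation}
for at most one of the three values of $\theta_{k,m}$. The walker picks a value for which they all satisfy \eqref{eq:dodge}. We say that these points have been \defn{dodged}. (On board $B$, use $(\zv,y)$ and $c_3$ in place of $(x,\zv)$ and $c_1$.)

We claim that the token never comes within distance $3r_k$ of $c$ after $c$ has been dodged. A bump of level $k'>k$ that is nonzero somewhere on the plateau of $(k,m)$ has planning time greater than $(m-\frac12)T_k+T_{k'}>\sigma_{k,m}$. Its coefficient is therefore already final. The same holds for the bumps $(k,m\pm1)$ if $m$ is odd. If $m$ is even, these two bumps change $H$ by at most $60r_k$. The other bumps of level $k$ vanish on the plateau, and the lower levels contribute at most $\sum_{l<k}660r_l\le r_k$. So the left side of \eqref{eq:dodge} stays at least $14r_k$ forever. If the token were within distance $3r_k$ of $c$, then the clock of $A$ would be within $3r_k$ of $|c^A|$, and the left side of \eqref{eq:dodge} would be at most $\frac34\cdot3r_k+1+3r_k<14r_k$. This proves the claim.

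\medskip
\noindent\textbf{Every obstacle is dodged in time.} Suppose the token reaches a vertex $w$ with $|w-c|\le3r_k$, where $c\in\Gamma_k$. Choose $m$ and $n$ so that $|c^A|$ and $|c^B|$ lie on the plateaus of $(k,m)$ and $(k,n)$. Any position $x$ taken so far on $A$ satisfies $x\ge w^A$ entrywise, so $|x-w^A|=|x|-|w^A|$. Hence
\begin{equation}\label{eq:near}
|x|\le\sigma_{k,m}\quad\Longrightarrow\quad|x-c^A|\le\tfrac92T_k+6r_k\le5T_k.
\end{equation}
The same holds on $B$.

If $(k,m)$ is not active on $A$, then $c^A$ is within distance $5T_k$ of $\zv$ (when $m\le1$) or of $v^A$ (by \eqref{eq:near}). If in addition $(k,n)$ were not active on $B$, then $c$ would be within distance $10T_k<r_{k+1}$ of $E$, which is excluded. So at least one of the two bumps is active.

The clocks at $w$ are below $\sigma_{k,m}$ and $\sigma_{k,n}$, so each of the two that is active was set before the token reached $w$. Take the one that was set last. By symmetry, assume it is $(k,m)$ on $A$, and let $(x,y)$ be the position of the token at that moment. By \eqref{eq:near}, $|x-c^A|\le5T_k$. If $n\le1$, then $|c^B|\le5T_k$. If $n\ge2$, then $|y|\le\sigma_{k,n}$, because either $(k,n)$ had already been set on $B$ or $\sigma_{k,n}>|v^B|$. In that case $|y-c^B|\le5T_k$. Thus $c$ was within distance $10T_k$ of $(x,\zv)$ or of $(x,y)$, and it was dodged. This contradicts the claim above.
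\end{proof}

\section{Open Questions}
We close with three problems that our methods leave open.

\subsection{Symmetric noise in dimension three}\label{subsec:open-symmetric}
The runs in Theorem~\ref{thm:homogeneous}(b) use tailored noise. Can a homogeneous, or even uniform, Boolean network broadcast on $\Z_{\ge0}^3$ over binary symmetric channels? A related case is majority with ties broken by fair coins. We expect it to forget. Heuristically, the boundary has a positive chance at each scale of surrounding the interior with a single value.

\subsection{Smaller alphabets and dimension two}
What is the smallest alphabet for which Theorem~\ref{thm:uniform} holds? In view of~\cite{Gac01}, does a uniform network over some finite alphabet broadcast on $\Z_{\ge0}^2$?

\subsection{The noise threshold}
Our proofs apply only at very small noise levels. For $d=3$, does the network of Theorem~\ref{thm:majority} broadcast over binary symmetric channels at every noise level for which Toom's rule on the plane, with the same channels, keeps a bit?

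\begin{thebibliography}{BBPS16}

\bibitem[BBPS16]{BBPS16} P.~Balister, B.~Bollob\'as, M.~Przykucki, and P.~Smith. Subcritical $\mathcal U$-bootstrap percolation models have non-trivial phase transitions. {\em Trans. Amer. Math. Soc.}, 368:7385--7411, 2016.

\bibitem[BG91]{BG91} M.~Bramson and L.~Gray. A useful renormalization argument. In {\em Random Walks, Brownian Motion, and Interacting Particle Systems}, pages 113--152. Birkh\"auser, 1991.

\bibitem[BGP22]{BGP22} G.~Bresler, C.~Guo, and Y.~Polyanskiy. Linear programs with polynomial coefficients and applications to 1D cellular automata. arXiv:2204.06357, 2022.

\bibitem[Cir78]{Cir78} B.~S. Cirel'son. Reliable storage of information in a system of unreliable components with local interactions. In {\em Locally Interacting Systems and Their Application in Biology}, Lecture Notes in Math. 653, pages 15--30. Springer, 1978.

\bibitem[DRS12]{DRS12} B.~Durand, A.~Romashchenko, and A.~Shen. Fixed-point tile sets and their applications. {\em J. Comput. System Sci.}, 78:731--764, 2012.

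\bibitem[EKPS00]{EKPS00} W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman. Broadcasting on trees and the Ising model. {\em Ann. Appl. Probab.}, 10:410--433, 2000.

\bibitem[G\'ac01]{Gac01} P.~G\'acs. Reliable cellular automata with self-organization. {\em J. Stat. Phys.}, 103:45--267, 2001.

\bibitem[GR88]{GR88} P.~G\'acs and J.~Reif. A simple three-dimensional real-time reliable cellular array. {\em J. Comput. System Sci.}, 36:125--147, 1988.

\bibitem[JM24]{JM24} P.~Jiradilok and E.~Mossel. Gaussian broadcast on grids. arXiv:2402.11990, 2024.

\bibitem[MMP20]{MMP20} A.~Makur, E.~Mossel, and Y.~Polyanskiy. Broadcasting on random directed acyclic graphs. {\em IEEE Trans. Inform. Theory}, 66, 2020. arXiv:1811.03946.

\bibitem[MMP22]{MMP22} A.~Makur, E.~Mossel, and Y.~Polyanskiy. Broadcasting on two-dimensional regular grids. {\em IEEE Trans. Inform. Theory}, 68, 2022. arXiv:2010.01390.

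\bibitem[SST22]{SST22} J.~M. Swart, R.~Szab\'o, and C.~Toninelli. Peierls bounds from Toom contours. arXiv:2202.10999, 2022.

\bibitem[Too80]{Too80} A.~L. Toom. Stable and attractive trajectories in multicomponent systems. In {\em Multicomponent Random Systems}, pages 549--575. Dekker, 1980.

\end{thebibliography}

\end{document}
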